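\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[tmargin=2.0cm, bmargin=2.0cm, lmargin=3.0cm, rmargin=3.0cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}

\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\B}{\mathcal{B}}
\allowdisplaybreaks

\title[Fluctuation identities for level-dependent L\'evy processes]{A short proof of the fluctuation identities for level-dependent L\'evy risk processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $U$ solve $dU(t)=dX(t)-\phi(U(t))\,dt$ for a spectrally negative L\'evy process $X$. Czarna, P\'erez, Rolski and Yamazaki found the exit identities and resolvents of $U$ in terms of scale functions defined by Volterra equations. They used an induction over refraction levels, followed by approximations of $X$ and of $\phi$. We give a direct proof. Inverting one Laplace transform in the Kella--Whitt identity gives the occupation density of $U$ up to a stopping time. The exit problem is then solved by noting that this density is non-negative above the lower barrier and zero below it. The argument is the same for bounded and unbounded variation, and uses neither continuity nor monotonicity of $\phi$. It also yields a strong solution when $\phi$ is non-decreasing.
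\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Given a spectrally negative L\'evy process $X$ and a rate function $\phi\ge0$, the associated \textit{level-dependent L\'evy process} $U$ is defined by the stochastic differential equation (SDE)
\begin{equation}\label{sde}
U(t)=X(t)-\int_0^t\phi(U(s))\,ds,\qquad t\ge0.
\end{equation}
It models the surplus of an insurer whose premium or dividend rate depends on the current surplus. The case $\phi=\delta\ind_{(b,\infty)}$ is the \textit{refracted} process of Kyprianou and Loeffen \cite{KL}, and a finite sum of such steps gives a \textit{multi-refracted} process.

The main result of Czarna, P\'erez, Rolski and Yamazaki \cite{CPRY} is that the classical exit and resolvent identities for $X$ extend to $U$. The scale function $W^{(q)}(x-d)$ of $X$ is replaced by the solution of
\begin{equation}\label{eq:w}
w^{(q)}(x;d)=W^{(q)}(x-d)+\int_d^xW^{(q)}(x-y)\phi(y)w^{(q)\prime}(y;d)\,dy.
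\end{equation}
This is proved for non-decreasing $\phi$ that is either a step function or locally Lipschitz. The proof has three stages. Step functions and bounded variation are treated by induction on the number of steps, using overshoot laws. Unbounded variation is then reached by approximating $X$. Finally, $\phi$ is approximated by step functions. At each passage to the limit, the processes, the exit functionals and the scale functions must all be shown to converge.

The purpose of this paper is to replace these three stages by one computation. For a bounded stopping time $\tau$ before which $U$ stays below a fixed level, the exponential martingale of $X$ gives a Volterra equation for the occupation measure of $U$. Its solution is
\[
\e_x\left[\int_0^\tau e^{-qt}\ind_{\{U(t)\in dy\}}\,dt\right]
=\frac{\e_x\big[e^{-q\tau}w^{(q)}(U(\tau);y)\big]-w^{(q)}(x;y)}{1-W^{(q)}(0)\phi(y)}\,dy.
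\]
If $\tau$ is the exit time from $[d,a]$, the left-hand side is non-negative for $y>d$ and zero for $y<d$. This gives matching lower and upper bounds for the two-sided exit problem. We use no overshoot law, no excursion theory and no Markov property of $U$, and the proof of the identities approximates neither $X$ nor $\phi$. Nothing from \cite{CPRY} or \cite{KL} is assumed.

Section \ref{sec:general} treats a general rate function and proves Theorems 30--32 and Proposition 33 of \cite{CPRY} under weaker hypotheses. Section \ref{sec:multi} deduces the recursions and explicit constants of the multi-refracted case, which are Theorems 5 and 7 and Corollaries 6 and 8 there. Existence and uniqueness for \eqref{sde} are proved in Appendix \ref{app}. The auxiliary results of \cite{CPRY} on smoothness, on the Markov property and on the approximating sequences are not needed, and we do not revisit them.

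The tools have a long record in storage and queueing theory. The martingale is that of Kella and Whitt \cite{KW}. It was applied to the fluctuations of $X$ itself by Kyprianou and Palmowski \cite{KP} and by Nguyen-Ngoc and Yor \cite{NY}. Closest in method is the work of Bekker, Boxma and Resing \cite{BBR}, who combine martingales with Laplace inversion to find stationary laws of reflected processes whose exponent depends on the level. Neumann series for storage processes go back to Harrison and Resnick \cite{HR} and Brockwell, Resnick and Tweedie \cite{BRT}; see Behme and Oechsler \cite{BO} for integral equations for more general invariant measures. By a different route, Noba \cite{Noba} obtains identities of the same shape for standard processes without positive jumps. His scale functions are defined by excursion measures, which leaves the task of identifying them with the solution of \eqref{eq:w}. Palmowski, \c{S}im\c{s}ek and Papaioannou \cite{PSP} add state-dependent killing, starting from the identities of \cite{CPRY}.

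\subsection{Notation and classical facts for L\'evy processes}\label{ss:basic}
Throughout, $X$ is a L\'evy process relative to a filtration satisfying the usual conditions. It has no positive jumps, its paths are not monotone, and $X(0)=x$ under $\p_x$. We write $\e=\e_0$. For $\lambda,q\ge0$, put
\[
\psi(\lambda)=\log\e\big[e^{\lambda X(1)}\big],\qquad \Phi(q)=\sup\{\lambda\ge0:\psi(\lambda)=q\}.
\]
Let $c>0$ be the drift of $X$ if $X$ has bounded variation, and let $c=\infty$ otherwise. We fix $q\ge0$ and \emph{omit the superscript $(q)$ from all scale functions}. An integral $\int_a^b$ with $b<a$ is zero.

The following facts can be found in \cite[Theorem 3.12 and Chapter 8]{Kyp} and \cite{KKR}. The scale function $W$ is zero on $(-\infty,0)$, positive on $(0,\infty)$, and continuous and increasing on $[0,\infty)$, with $W(0)=1/c$. Its Laplace transform is $1/(\psi(\lambda)-q)$ for $\lambda>\Phi(q)$. We set $Z(x)=1+q\int_0^xW(y)\,dy$. For $s,t>0$, the ratio $W(t)/W(t+s)$ is the discounted probability that $X$, started at $0$, passes above $s$ before passing below $-t$, and
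\begin{equation}\label{ratio}
W(t)/W(t+s)\uparrow e^{-\Phi(q)s}\qquad\text{as }t\uparrow\infty.
\end{equation}
If $q>0$, then
\begin{equation}\label{growth}
e^{-\Phi(q)x}W(x)\uparrow 1/\psi'(\Phi(q))\in(0,\infty)\qquad\text{as }x\uparrow\infty.
\end{equation}
If $q=0$, then $W(\infty)$ equals $1/\e[X(1)]$ when $\e[X(1)]>0$, and is infinite otherwise.

By \eqref{ratio}, $\log W$ is concave on $(0,\infty)$. Hence $W$ is locally absolutely continuous on $[0,\infty)$, and its right derivative $W'$ satisfies
\begin{equation}\label{logder}
W'(t)/W(t)\downarrow\Phi(q)\qquad\text{as }t\uparrow\infty.
\end{equation}
We put $W'=0$ on $(-\infty,0]$. The Laplace transform of $W$ will be used in the following form: for $s\in\reals$ and $\lambda>\Phi(q)$,
\begin{equation}\label{laplace}
\begin{split}
\frac{e^{\lambda s}}{\psi(\lambda)-q}&=\int_\reals e^{\lambda y}W(s-y)\,dy,\\
\frac{\lambda e^{\lambda s}}{\psi(\lambda)-q}&=W(0)e^{\lambda s}+\int_\reals e^{\lambda y}W'(s-y)\,dy.
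\end{split}
\end{equation}

\section{Level-dependent processes with a general rate function}\label{sec:general}

Our standing assumption is the following.
\begin{enumerate}
\item[\textbf{[H]}] The function $\phi:\reals\to[0,\infty)$ is Borel and vanishes on $(-\infty,d']$ for some $d'\in\reals$. Moreover, $\sup_{y\le a}\phi(y)<c$ for every $a\in\reals$.
\end{enumerate}
Assumption [A] of \cite{CPRY} amounts to \textbf{[H]} together with the requirement that $\phi$ be non-decreasing and either locally Lipschitz or a finite sum of steps. Define
\[
\Xi(y)=1-W(0)\phi(y),\qquad \theta(y)=\phi(y)/\Xi(y).
\]
By \textbf{[H]}, $\Xi$ is positive, and $1/\Xi$ and $\theta$ are bounded on every half-line $(-\infty,a]$.

\subsection{Existence and uniqueness}
A solution of \eqref{sde} is an adapted c\`adl\`ag process that satisfies the equation almost surely. It is strong if it is adapted to the augmented filtration of $X$.

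\begin{theorem}\label{th:exist}\textbf{(Existence and uniqueness)}
If $\phi$ satisfies \textbf{[H]} and is non-decreasing, then \eqref{sde} has a unique solution, and this solution is strong.
\end{theorem}

The proof is in Appendix \ref{app}. The rest of this section does not depend on it: we assume only \textbf{[H]}, and $U$ denotes any solution of \eqref{sde}.

\subsection{Scale functions}
Consider the non-negative kernels
\[
K(s,y)=\theta(s)W'(s-y),\qquad R=\sum_{l\ge1}K^{(l)},
\]
where $K^{(1)}=K$ and $K^{(l+1)}(s,y)=\int_y^sK^{(l)}(s,r)K(r,y)\,dr$. They vanish for $s\le y$. On an interval $[d,a]$ we write
\[
Kg(s)=\int_d^sK(s,y)g(y)\,dy,\qquad gK(y)=\int_y^ag(s)K(s,y)\,ds,
\]
and similarly for $R$. We define
\begin{equation}\label{def:w}
w(x;y)=W(x-y)+\int_y^xW(x-s)R(s,y)\,ds,\qquad x,y\in\reals,
\end{equation}
and $w(x)=w(x;0)$. We check below that this is the solution of \eqref{eq:w}. It is clear from \eqref{def:w} that $w(x;y)$ is zero for $x<y$, positive for $x>y$, and non-decreasing both in $x$ and in $\phi$.

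\begin{lemma}\label{lem:kernel}
Let $d<a$.
\begin{itemize}
\item[(i)] For $f\in L^1[d,a]$, the equations $g=f+Kg$ and $g=f+gK$ have unique solutions in $L^1[d,a]$, namely $f+Rf$ and $f+fR$, respectively.
\item[(ii)] The function $w(x;y)$ is bounded on $\{x\le a,\ y\ge d\}$.
\item[(iii)] For each $x$, the function $w(x;\cdot)$ is left-continuous, and
\begin{equation}\label{backward}
w(x;y)=W(x-y)+\int_y^xw(x;s)\theta(s)W'(s-y)\,ds,\qquad y\in\reals.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
As in \cite{CPRY}, we compare $K$ with a convolution kernel. Let $\zeta=(\sup_{s\le a}\theta(s))W'$, and choose $\lambda>0$ so large that $\int_0^\infty e^{-\lambda s}\zeta(s)\,ds\le1/2$. Then
\[
K^{(l)}(s,y)\le\zeta^{*l}(s-y)\quad\text{for }s\le a,\qquad \int_0^{a-d}\zeta^{*l}(s)\,ds\le2^{-l}e^{\lambda(a-d)}.
\]
Thus the $l$-th powers of $g\mapsto Kg$ and $g\mapsto gK$ have norm at most $2^{-l}e^{\lambda(a-d)}$ on $L^1[d,a]$, which proves (i). The same estimate gives (ii), with the bound $W(a-d)(1+e^{\lambda(a-d)})$.

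By Tonelli's theorem, $R(s,y)=K(s,y)+\int_y^sR(s,r)K(r,y)\,dr$. Inserting this in \eqref{def:w} gives \eqref{backward}. The first term of \eqref{backward} is left-continuous in $y$. The second is continuous in $y$, because $w(x;\cdot)\theta$ is bounded with compact support and translation is continuous in $L^1_{\rm loc}$.
\end{proof}

Besides \eqref{eq:w}, the identities involve the solutions of
\begin{align}
z(x)&=Z(x)+\int_0^xW(x-y)\phi(y)z'(y)\,dy,\label{eq:z}\\
u(x)&=e^{\Phi(q)x}+\int_{d'}^xW(x-y)\phi(y)u'(y)\,dy.\label{eq:u}
\end{align}
In such equations, a solution is an a.e.\ differentiable function for which the integrals converge absolutely. One lemma solves all three.

\begin{lemma}\label{lem:forward}
Let $h_0$ be locally absolutely continuous on $[d,\infty)$, and let $\beta\in\reals$. The equation
\[
h(x)=h_0(x)+\int_d^xW(x-y)\big(\beta+\phi(y)h'(y)\big)\,dy,\qquad x\ge d,
\]
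has exactly one solution. It is locally absolutely continuous and is given by
\begin{equation}\label{solution}
h(x)=h_0(x)+\int_d^xw(x;y)\,\frac{\beta+\phi(y)h_0'(y)}{\Xi(y)}\,dy.
\end{equation}
\end{lemma}

\begin{proof}
We seek a locally integrable $g$ such that $h(x)=h_0(x)+\int_d^xW(x-y)g(y)\,dy$ satisfies $g=\beta+\phi h'$ a.e. For any locally integrable $g$, Fubini's theorem shows that this $h$ is locally absolutely continuous, with
\[
h'(x)=h_0'(x)+W(0)g(x)+\int_d^xW'(x-y)g(y)\,dy\quad\text{a.e.}
\]
The condition on $g$ therefore reads $g=f+Kg$, where $f=(\beta+\phi h_0')/\Xi$. Its only solution is $g=f+Rf$, and \eqref{def:w} turns this into \eqref{solution}.
\end{proof}

For $h_0=W(\cdot-d)$ and $\beta=0$, the right-hand side of \eqref{solution} is $w(x;d)$, by \eqref{backward}. Hence $w(\cdot;d)$ is the unique solution of \eqref{eq:w}. The choices $(h_0,\beta,d)=(1,q,0)$ and $(e^{\Phi(q)\cdot},0,d')$ show that the unique solutions of \eqref{eq:z} and \eqref{eq:u} are
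\begin{align}
z(x)&=1+q\int_0^x\Xi(y)^{-1}w(x;y)\,dy,\label{rep:z}\\
u(x)&=e^{\Phi(q)x}+\Phi(q)\int_{d'}^xw(x;s)\theta(s)e^{\Phi(q)s}\,ds.\label{rep:u}
\end{align}
As $d\to-\infty$, \eqref{ratio} and \eqref{logder} give $W(s-d)/W(-d)\to e^{\Phi(q)s}$ and $W'(s-d)/W(-d)\to\Phi(q)e^{\Phi(q)s}$, boundedly for $s$ in compact sets. Since $\theta$ vanishes below $d'$, a comparison of \eqref{backward} and \eqref{rep:u} yields
\begin{equation}\label{lim:u}
\lim_{d\to-\infty}\frac{w(x;d)}{W(-d)}=u(x)>0.
\end{equation}

\subsection{Exit problems and resolvents}
Let
\[
\kappa^{a,+}=\inf\{t>0:U(t)\ge a\},\qquad \kappa^{d,-}=\inf\{t>0:U(t)<d\},
\]
with $\inf\emptyset=\infty$. When two barriers appear together, the lower one is strictly below the upper one.

\begin{theorem}\label{th:two}\textbf{(Two-sided exit problem)}
Let $q\ge0$.
\begin{itemize}
\item[(i)] If $d\le x\le a$, then
\begin{equation}\label{up}
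\e_x\left[e^{-q\kappa^{a,+}}\ind_{\{\kappa^{a,+}<\kappa^{d,-}\}}\right]=\frac{w(x;d)}{w(a;d)}.
\end{equation}
\item[(ii)] If $0\le x\le a$, then
\begin{equation}\label{down}
\e_x\left[e^{-q\kappa^{0,-}}\ind_{\{\kappa^{0,-}<\kappa^{a,+}\}}\right]=z(x)-\frac{z(a)}{w(a)}w(x).
\end{equation}
\end{itemize}
\end{theorem}

For a stopping time $\tau$ and a Borel set $\B\subseteq\reals$, write
\[
V_\tau(x,\B)=\e_x\left[\int_0^\tau e^{-qt}\ind_{\{U(t)\in\B\}}\,dt\right].
\]

\begin{theorem}\label{th:res}\textbf{(Resolvents)}
\begin{itemize}
\item[(i)] If $q\ge0$ and $d\le x\le a$, then
\begin{equation}\label{res}
V_{\kappa^{a,+}\wedge\kappa^{d,-}}(x,\B)=\int_{\B\cap(d,a)}\left(\frac{w(x;d)}{w(a;d)}w(a;y)-w(x;y)\right)\frac{dy}{\Xi(y)}.
\end{equation}
\item[(ii)] If $q>0$, then $c^{(q)}(y;d)=\lim_{a\to\infty}w(a;y)/w(a;d)$ exists in $(0,\infty)$ for every $y>d$, and for $x\ge d$,
\[
V_{\kappa^{d,-}}(x,\B)=\int_{\B\cap(d,\infty)}\left(c^{(q)}(y;d)w(x;d)-w(x;y)\right)\frac{dy}{\Xi(y)}.
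\]
\item[(iii)] If $q\ge0$ and $x\le a$, then
\[
V_{\kappa^{a,+}}(x,\B)=\int_{\B\cap(-\infty,a)}\left(\frac{u(x)}{u(a)}w(a;y)-w(x;y)\right)\frac{dy}{\Xi(y)}.
\]
\item[(iv)] If $q>0$, then $c^{(q)}(y;-\infty)=\lim_{a\to\infty}w(a;y)/u(a)$ exists in $(0,\infty)$ for every $y$, and for $x\in\reals$,
\[
V_{\infty}(x,\B)=\int_{\B}\left(c^{(q)}(y;-\infty)u(x)-w(x;y)\right)\frac{dy}{\Xi(y)}.
\]
\end{itemize}
All four integrands are non-negative.
\end{theorem}

\begin{corol}\label{cor:one}\textbf{(One-sided exit problem)}
Let $q\ge0$.
\begin{itemize}
\item[(i)] The finite limit $C^{(q)}=\lim_{a\to\infty}z(a)/w(a)$ exists, and for $x\ge0$,
\[
\e_x\left[e^{-q\kappa^{0,-}}\ind_{\{\kappa^{0,-}<\infty\}}\right]=z(x)-C^{(q)}w(x).
\]
\item[(ii)] For $x\le a$,
\[
\e_x\left[e^{-q\kappa^{a,+}}\ind_{\{\kappa^{a,+}<\infty\}}\right]=\frac{u(x)}{u(a)}.
\]
\end{itemize}
\end{corol}

\begin{corol}\label{cor:ruin}\textbf{(Ruin probability)}
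Let $q=0$, $x\ge0$ and $\Psi(x)=\p_x(\kappa^{0,-}<\infty)$. Then $\Psi(x)=1-A^{-1}w(x)$, where $A=\infty$ if $\e[X(1)]\le0$, and otherwise
\begin{equation}\label{A}
A=\frac{1+\int_0^\infty\phi(y)w'(y)\,dy}{\e[X(1)]}\in(0,\infty].
\end{equation}
Moreover, $\Psi(x)=1-A^{-1}W(x)+\int_0^xW(x-y)\phi(y)\Psi'(y)\,dy$.
\end{corol}

\subsection{Proofs of the fluctuation identities}
Let $x\le a$. Since $U$ has no positive jumps, under $\p_x$ we have $U\le a$ up to and including time $\kappa^{a,+}$, and $U(\kappa^{a,+})=a$ when this time is finite. Everything follows from the next formula.

\begin{prop}\label{prop:key}\textbf{(Occupation density)}
If $x\le a$ and $\tau\le\kappa^{a,+}$ is an a.s.\ finite stopping time, then
\begin{equation}\label{key}
\Xi(y)\,V_\tau(x,dy)=\Big(\e_x\big[e^{-q\tau}w(U(\tau);y)\big]-w(x;y)\Big)\,dy\qquad\text{on }\reals.
\end{equation}
\end{prop}

\begin{proof}
Suppose first that $\tau$ is bounded, so that $\mu=V_\tau(x,\cdot)$ is a finite measure on $(-\infty,a]$. For $\lambda>\Phi(q)$, write $e^{\lambda U(t)-qt}=M(t)B(t)$, where
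\[
M(t)=e^{\lambda X(t)-\psi(\lambda)t},\qquad B(t)=\exp\int_0^t\big(\psi(\lambda)-q-\lambda\phi(U(s))\big)\,ds.
\]
The martingale $M$ is square integrable on bounded time intervals. The process $B$ is absolutely continuous, and $0<B(t)\le e^{(\psi(\lambda)-q)t}$. Hence $d(MB)=B\,dM+M\,dB$, and $\int B\,dM$ is a martingale. Stopping at $\tau$ gives the Kella--Whitt identity
\[
\e_x\big[e^{\lambda U(\tau)-q\tau}\big]-e^{\lambda x}=\int\big(\psi(\lambda)-q-\lambda\phi(s)\big)e^{\lambda s}\,\mu(ds).
\]
Divide by $\psi(\lambda)-q$ and apply \eqref{laplace}. The result is
\[
\int e^{\lambda y}\,\Xi(y)\,\mu(dy)=\int e^{\lambda y}\rho(y)\,dy,
\]
where
\begin{align*}
\rho(y)&=F(y)+\int W'(s-y)\phi(s)\,\mu(ds),\\
F(y)&=\e_x\big[e^{-q\tau}W(U(\tau)-y)\big]-W(x-y).
\end{align*}
These transforms converge absolutely for all $\lambda>\Phi(q)$, and $\rho$ vanishes on $(a,\infty)$. By the uniqueness of Laplace transforms, $\Xi(y)\mu(dy)=\rho(y)\,dy$.

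In particular, $\rho$ is integrable and $\phi(s)\mu(ds)=\theta(s)\rho(s)\,ds$. The definition of $\rho$ now reads $\rho=F+\rho K$ on every interval $[d,a]$. By Lemma \ref{lem:kernel}(i), $\rho=F+FR$ a.e. By \eqref{def:w} and Fubini's theorem, this is \eqref{key}.

For general $\tau$, integrate \eqref{key} for $\tau\wedge n$ over a bounded Borel set and let $n\to\infty$. The left-hand side converges monotonically, and the right-hand side converges boundedly by Lemma \ref{lem:kernel}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:two} and Theorem \ref{th:res}(i)]
Fix $x$ and $a$. Put $\tau_d=\kappa^{a,+}\wedge\kappa^{d,-}$, and let $p(d)$ denote the left-hand side of \eqref{up}. Proposition \ref{prop:key} with $q=0$ bounds $\e_x[\tau_d\wedge n]$ by $\int_d^a\Xi(y)^{-1}w(a;y)\,dy$ for all $n$. Thus $\tau_d<\infty$ a.s., and we may apply \eqref{key} to $\tau_d$ for every $q\ge0$.

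Either $\kappa^{a,+}<\kappa^{d,-}$ and $U(\tau_d)=a$, or else $U(\tau_d)\le d$. In the second case $w(U(\tau_d);y)=0$ for $y>d$. Therefore
\begin{equation}\label{above}
0\le\Xi(y)\,V_{\tau_d}(x,dy)=\big(p(d)w(a;y)-w(x;y)\big)\,dy\qquad\text{on }(d,a).
\end{equation}
On the other hand, $V_{\tau_d}(x,\cdot)$ gives no mass to $(-\infty,d)$, and so
\begin{equation}\label{below}
w(x;y)=\e_x\big[e^{-q\tau_d}w(U(\tau_d);y)\big]\ge p(d)w(a;y)\qquad\text{for a.e. }y<d.
\end{equation}
Take $r<d$. Using \eqref{below} for the barrier $d$ and \eqref{above} for the barrier $r$, we find
\[
p(d)\le\frac{w(x;y)}{w(a;y)}\le p(r)\qquad\text{for a.e. }y\in(r,d).
\]
The event $\{\kappa^{a,+}<\kappa^{r,-}\}$ says that $\kappa^{a,+}<\infty$ and $U\ge r$ on $[0,\kappa^{a,+}]$. Hence $p(r)\downarrow p(d)$ as $r\uparrow d$. The middle term is left-continuous in $y$ by Lemma \ref{lem:kernel}(iii), and \eqref{up} follows. Now \eqref{above} is \eqref{res}, because $V_{\tau_d}(x,\cdot)$ is absolutely continuous and carried by $[d,a]$.

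As usual (compare \cite{Noba,PSP}), the downward exit is read off from the total mass. By \eqref{res} and \eqref{rep:z},
\[
1-\e_x\big[e^{-q\tau_0}\big]=qV_{\tau_0}(x,\reals)=p(0)\big(z(a)-1\big)-\big(z(x)-1\big).
\]
Thus $\e_x[e^{-q\tau_0}]-p(0)=z(x)-p(0)z(a)$, which is \eqref{down}.
\end{proof}

It remains to send the barriers to infinity, as is done in \cite{CPRY}.

\begin{proof}[Proof of Theorem \ref{th:res}(ii)--(iv) and Corollaries \ref{cor:one} and \ref{cor:ruin}]
The paths of $U$ are locally bounded, so $\kappa^{d,-}\uparrow\infty$ as $d\downarrow-\infty$ and $\kappa^{a,+}\uparrow\infty$ as $a\uparrow\infty$. Let $d\downarrow-\infty$ in \eqref{up} and \eqref{res}. Monotone convergence and \eqref{lim:u} give Corollary \ref{cor:one}(ii) and Theorem \ref{th:res}(iii). In other words, \eqref{up} and \eqref{res} also hold for $d=-\infty$, if we set $w(\cdot;-\infty)=u$ and $\kappa^{-\infty,-}=\infty$.

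Now let $-\infty\le d<y<a$ and $d\le x\le a$. Then
\begin{equation}\label{cross}
w(x;y)\,w(a;d)\le w(x;d)\,w(a;y).
\end{equation}
Indeed, for $x\ge y$ this says that $p(y)\le p(d)$, and for $x<y$ the left-hand side is zero. By \eqref{cross}, the integrand in \eqref{res} is non-negative, and $w(a;y)/w(a;d)$ is non-decreasing in $a$. So $c^{(q)}(y;d)$ exists in $(0,\infty]$, and monotone convergence gives the formulas in (ii) and (iv). The total mass is at most $1/q$, so taking $x>d$ shows that $c^{(q)}(y';d)<\infty$ for a.e.\ $y'>d$. Given $y>d$, choose such a $y'>y$. The ratio $w(a;y)/w(a;y')$ is non-increasing in $a>y'$, again by \eqref{cross}, and hence $c^{(q)}(y;d)<\infty$ as well.

Corollary \ref{cor:one}(i) follows by letting $a\uparrow\infty$ in \eqref{down}; taking $x>0$ there shows that the limit $C^{(q)}$ exists. For $q=0$ we have $z\equiv1$ by \eqref{rep:z}, so $\Psi(x)=1-w(x)/w(\infty)$. Monotone convergence in \eqref{eq:w} gives
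\[
w(\infty)=W(\infty)\Big(1+\int_0^\infty\phi(y)w'(y)\,dy\Big)=A.
\]
The equation for $\Psi$ is obtained by dividing \eqref{eq:w} by $A$.
\end{proof}

\section{Multi-refracted L\'evy processes}\label{sec:multi}

Let $b_1<\dots<b_k$ and $\delta_1,\dots,\delta_k>0$. For $0\le j\le k$, put
\[
\phi_j=\sum_{i=1}^j\delta_i\ind_{(b_i,\infty)},\qquad\Delta_j=\sum_{i=1}^j\delta_i,
\]
and assume that $\Delta_k<c$. All of Section \ref{sec:general} applies to $\phi_j$, with $d'=b_1$. The values of $\phi_j$ at the thresholds do not matter, since $U$ spends no time there by Proposition \ref{prop:key}. We write $w_j$, $z_j$, $u_j$ for the corresponding scale functions. Let $\psi_j$, $\varphi_j(q)$ and $W_j$ be the analogues of $\psi$, $\Phi(q)$ and $W$ for the L\'evy process $X(t)-\Delta_jt$.

In \cite{CPRY}, the multi-refracted scale functions are defined by a recursion. We check that they coincide with ours. Let $h_j$ stand for one of $w_j(\cdot;d)$, $z_j$, $u_j$, where $d\in\reals$ is arbitrary. Then $h_0$ is $W(\cdot-d)$, $Z$ or $e^{\Phi(q)\cdot}$, respectively. In each case $h_j$ is non-decreasing, and its defining equation can be written as
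\begin{equation}\label{hj}
h_j=h_0+W*(\phi_jh_j'),
\end{equation}
where $*$ is convolution on $\reals$ and $h_j'$ is the a.e.\ derivative.

\begin{prop}\label{prop:rec}\textbf{(Recursion)}
For $k\ge1$, $q\ge0$ and $x\in\reals$,
\begin{equation}\label{rec}
h_k(x)=h_{k-1}(x)+\delta_k\int_{b_k}^xW_k(x-y)h_{k-1}'(y)\,dy.
\end{equation}
\end{prop}

\begin{proof}
Put $f=(\phi_k-\phi_{k-1})h_{k-1}'$, so that the last term of \eqref{rec} is $v=W_k*f$. Inverting
\[
\frac1{\psi_k(\lambda)-q}=\frac1{\psi(\lambda)-q}\left(1+\frac{\Delta_k\lambda}{\psi_k(\lambda)-q}\right)
\]
gives $W_k=W+\Delta_k(W_k(0)W+W*W_k')$. Convolving with $f$, we get $v=W*(f+\Delta_kv')$. Since $v$ vanishes below $b_k$, we have $\Delta_kv'=\phi_kv'$ a.e. Adding \eqref{hj} for $j=k-1$ yields
\[
h_{k-1}+v=h_0+W*\big(\phi_k\,(h_{k-1}+v)'\big).
\]
By the uniqueness in Lemma \ref{lem:forward}, $h_{k-1}+v=h_k$.
\end{proof}

The limits appearing in Section \ref{sec:general} can now be evaluated.

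\begin{corol}\label{cor:const}\textbf{(Explicit constants)}
Let $\phi=\phi_k$ with $k\ge1$.
\begin{itemize}
\item[(i)] Let $q>0$ and $I[h]=\int_{b_k}^\infty e^{-\varphi_k(q)s}h'(s)\,ds$. Then
\begin{gather*}
c^{(q)}(y;d)=\frac{I[w_{k-1}(\cdot;y)]}{I[w_{k-1}(\cdot;d)]},\qquad
c^{(q)}(y;-\infty)=\frac{I[w_{k-1}(\cdot;y)]}{I[u_{k-1}]},\\
C^{(q)}=\frac{I[z_{k-1}]}{I[w_{k-1}]}.
\end{gather*}
\item[(ii)] Let $q=0$, $b_1>0$ and $\Delta_k<\e[X(1)]$. Then, for $x\ge0$,
\[
\Psi(x)=1-\frac{\e[X(1)]-\Delta_k}{1-\sum_{j=1}^k\delta_jw_{j-1}(b_j)}\,w_k(x).
\]
\end{itemize}
\end{corol}

\begin{proof}
(i) Suppose that $h_{k-1}(a)=O(e^{\varphi_{k-1}(q)a})$ as $a\to\infty$; for $k=1$ this holds by \eqref{growth}. Since $\varphi_{k-1}(q)<\varphi_k(q)$ and $h_{k-1}$ is non-decreasing, $I[h_{k-1}]$ is finite. It is positive because $h_{k-1}(a)\ge h_0(a)\to\infty$. By \eqref{rec}, \eqref{growth} applied to $W_k$, and monotone convergence,
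\[
\lim_{a\to\infty}e^{-\varphi_k(q)a}h_k(a)=\frac{\delta_k\,I[h_{k-1}]}{\psi_k'(\varphi_k(q))}.
\]
This gives the growth bound for $h_k$, so the limit holds for every $k$. Taking ratios proves (i).

(ii) Put $m=\e[X(1)]$. As $W\le1/m$, equation \eqref{eq:w} gives $mw_k(x)\le1+\Delta_kw_k(x)$. Hence $A=w_k(\infty)$ is finite, and \eqref{A} becomes
\[
mA=1+\sum_{j=1}^k\delta_j\big(A-w_k(b_j)\big).
\]
By \eqref{rec}, $w_k(b_j)=w_{j-1}(b_j)$. Solving for $A$ completes the proof.
\end{proof}

\appendix
\section{Proof of Theorem \ref{th:exist}}\label{app}

\subsection{Uniqueness}
We use the standard argument for monotone drifts, as in \cite{KL}. The difference $D=U-\tilde U$ of two solutions is absolutely continuous and starts at $0$. Since $(D^2)'=-2D(\phi(U)-\phi(\tilde U))\le0$ a.e., we have $D\equiv0$.

\subsection{Existence}
Suppose first that $\phi$ is locally Lipschitz. The Picard iterates for \eqref{sde}, started from $X$, are adapted to the filtration of $X$ and lie below $X$. As $\phi$ is Lipschitz on every half-line $(-\infty,a]$, they converge pathwise, uniformly on compact time intervals, to a strong solution.

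For general $\phi$ we follow Krylov's method of smoothing the drift and using a uniform occupation bound (see \cite{Zhang} for stable noise). Here the bound comes from Proposition \ref{prop:key}. The functions $\phi^n(y)=n\int_{y-1/n}^y\phi(s)\,ds$ are locally Lipschitz and satisfy \textbf{[H]}, and
\[
\phi(y-1/n)\le\phi^n(y)\le\phi(y).
\]
Let $U^n$ be the corresponding strong solutions. The difference $U^n-U^m$ is absolutely continuous and starts at $0$. Its derivative is at most $\phi(U^m)-\phi(U^n-1/n)$, which is non-positive whenever $U^n-U^m\ge1/n$. Hence $U^n-U^m\le1/n$ for all $m$ and $n$. It follows that $U^n$ converges uniformly to a c\`adl\`ag process $U$, adapted to the filtration of $X$, with $U^n-1/n\le U\le U^n$. In particular,
\[
|\phi(U)-\phi^n(U^n)|\le\phi(U^n)-\phi(U^n-1/n).
\]

Fix $T>0$ and $a>\max(x,d')$, and let $\tau=T\wedge\inf\{t>0:X(t)\ge a\}$. Since $U^n\le X$, Proposition \ref{prop:key} with $q=0$ applies to $U^n$ and $\tau$. Both $w$ and $1/\Xi$ are non-decreasing in the rate function. The expected occupation density of $U^n$ up to $\tau$ is therefore at most $w(a;y)/\Xi(y)$, where $w$ and $\Xi$ correspond to $\phi$. On $[d',a]$ this is bounded by a constant $L$ that does not depend on $n$. Thus
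\[
\e_x\left[\int_0^\tau\big|\phi(U(t))-\phi^n(U^n(t))\big|\,dt\right]\le L\int_{d'}^a\big(\phi(y)-\phi(y-1/n)\big)\,dy\le\frac{L\phi(a)}{n}.
\]
Letting $n\to\infty$ in the equation for $U^n$, we see that $U$ satisfies \eqref{sde} on $[0,\tau]$ a.s. Since $\tau\to\infty$ as $T,a\to\infty$, the process $U$ is a strong solution. \qed

\end{document}
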